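\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MCE}{\operatorname{MCE}}

\begin{document}

\title{Removing infinite receivers from higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finitely aligned $k$-graph $\Lambda$, we construct a row-finite $(k+1)$-graph $\Gamma$ without sources and an isomorphism of $C^*(\Lambda)$ onto a full corner of $C^*(\Gamma)$ which respects the diagonal subalgebras. If only finitely many paths of each degree join any two vertices of $\Lambda$, then $\Gamma$ can be taken to have rank $k$. In general it cannot: for every $k\geq 2$ we give a finitely aligned $k$-graph for which no row-finite graph of rank at most $k$ has these properties.
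\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask \cite{KP} associated $C^*$-algebras to higher-rank graphs which are row-finite and have no sources, and much of the subsequent theory has been developed under these two hypotheses. Raeburn, Sims and Yeend \cite{RSY} extended the definition to finitely aligned $k$-graphs, in which a vertex may receive infinitely many edges of a given degree, or none. In this paper we show that the larger class contains no new $C^*$-algebras up to Morita equivalence, and we determine how much the rank must grow if the diagonal subalgebra is to be preserved as well.

For directed graphs the reduction is due to Drinen and Tomforde \cite{DT}. Their \emph{desingularization} attaches an infinite path to each singular vertex and spreads the incoming edges along it. For $k$-graphs, Farthing \cite{F} showed how to remove the sources from a row-finite graph so that the original algebra becomes a full corner of the new one. Her argument requires local convexity (see \cite{RS,W1}), and Webster \cite{W1} obtained the result for all row-finite $k$-graphs. Webster also showed that both constructions preserve the diagonal subalgebra \cite{W1,W2}. The constructions of \cite{F,W1} do not remove infinite receivers. Whether this can be done is the question posed in the last section of \cite{F}. It is raised again in \cite{W1}, and we know of no earlier answer for any $k\geq2$.

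We answer it as follows. Every finitely aligned $k$-graph has a desingularization of rank $k+1$. It has one of rank $k$ provided that, for all large degrees $n$, any two vertices are joined by only finitely many paths of degree $n$; this condition allows infinite receivers and includes the row-finite case. Both statements are in Theorem~\ref{thm:main}. On the other hand, for each $k\geq 2$ there is a finitely aligned $k$-graph with one vertex which has no desingularization of rank $k$ or less (Theorem~\ref{thm:sharp}). So the least rank that suffices for all finitely aligned $k$-graphs is $1$ when $k=1$ and $k+1$ when $k\geq2$. Throughout, a desingularization is required to preserve the diagonal (Definition~\ref{def:desing}). We do not decide whether rank $k$ suffices when the diagonal is ignored.

Like Drinen and Tomforde, we postpone the paths of $\Lambda$ so that only finitely many appear at a time. The factorization property makes this delicate, since paths that have already appeared force others to appear with them. We work in the skew product $\Lambda\times\Z^k$ of \cite{KP} and admit each path on a translate of a cone lying strictly inside $\N^k$. The edges of the new graph correspond to the generators of this cone. The main point is a finiteness statement, Proposition~\ref{prop:finite}, which is modelled on the finiteness of the sets $\Pi E$ in \cite[Section~3]{RSY}. The passage from a system of partitions to a $k$-graph is in the spirit of Exel and Steinberg \cite{ES}, and the extra direction in rank $k+1$ plays a role similar to that of the Bratteli direction in \cite{PRRS}.

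Section 2 fixes notation and collects the results we quote. Section 3 contains the construction. Section 4 gives examples, among them the graphs which show that the rank must sometimes increase. Section 5 lists what remains open.

\section{Preliminaries}

We order $\Z^k$ coordinatewise, with lattice operations $\vee$ and $\wedge$, and put $\one=(1,\dots,1)$. We write $m<n$ if $m\leq n$ and $m\neq n$. A statement holds \emph{for all large} $n\in\N^k$ if it holds for all $n\geq n_0$, for some $n_0\in\N^k$.

\begin{definition}
A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that whenever $d(\lambda)=m+n$, there is exactly one factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We then call $\mu$ an \emph{initial segment} of $\lambda$, and $\lambda$ an \emph{extension} of $\mu$. The \emph{rank} of $\Lambda$ is $k$.
\end{definition}

\begin{notation}
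Put $\Lambda^n=d^{-1}(n)$, and identify $\Lambda^0$ with the set of vertices. For $E\subseteq\Lambda$ and $v,w\in\Lambda^0$, let $vE=E\cap r^{-1}(v)$ and $vEw=vE\cap s^{-1}(w)$. For $V\subseteq\Lambda^0$ let $VE=E\cap r^{-1}(V)$. The set of common extensions of $\mu$ and $\nu$ of degree $d(\mu)\vee d(\nu)$ is denoted $\MCE(\mu,\nu)$.
\end{notation}

\begin{definition}
A $k$-graph $\Lambda$ is \emph{row-finite} if every $v\Lambda^n$ is finite, has \emph{no sources} if every $v\Lambda^n$ is nonempty, and is \emph{finitely aligned} if every $\MCE(\mu,\nu)$ is finite. A set $F\subseteq v\Lambda$ is \emph{exhaustive} if each $\mu\in v\Lambda$ has a common extension with some member of $F$.
\end{definition}

Let $\Lambda$ be finitely aligned. The algebra $C^*(\Lambda)$ of \cite{RSY} is generated by partial isometries $s_\lambda$ which are universal for the following relations: the $s_v$ are mutually orthogonal projections, $s_\mu s_\nu=s_{\mu\nu}$ when $s(\mu)=r(\nu)$, and
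\[
s_\mu^*s_\nu=\sum_{\mu\alpha=\nu\beta\in\MCE(\mu,\nu)}s_\alpha s_\beta^*,\qquad
\prod_{\lambda\in F}(s_v-s_\lambda s_\lambda^*)=0
\]
for all $\mu,\nu$ and all finite exhaustive $F\subseteq v\Lambda$. The \emph{diagonal} $D_\Lambda$ is the subalgebra generated by the projections $s_\lambda s_\lambda^*$.

\begin{definition}
A \emph{path} $x$ of degree $d(x)\in(\N\cup\{\infty\})^k$ is a family of elements $x(m,n)\in\Lambda^{n-m}$, indexed by $m,n\in\N^k$ with $m\leq n\leq d(x)$, such that $x(m,n)x(n,p)=x(m,p)$. Its range is $x(0,0)$, and its initial segments are the $x(0,n)$. It is a \emph{boundary path} if, for every $n\leq d(x)$ and every finite exhaustive $F\subseteq x(n,n)\Lambda$, some $x(n,p)$ lies in $F$. We write $\partial\Lambda$ for the set of boundary paths, and $Z(\lambda)$ for the set of those having $\lambda$ as an initial segment.
\end{definition}

We use the following facts from \cite[Sections 5 and 6]{FMY}; see also \cite{W1,Y}. Removing an initial segment from a boundary path, or prefixing an element of $\Lambda$ to it, gives a boundary path. The sets $Z(\lambda)$ and their complements generate a locally compact Hausdorff topology on $\partial\Lambda$. Each $Z(\lambda)$ is nonempty, compact and open, and $x\mapsto\lambda x$ is a homeomorphism of $Z(s(\lambda))$ onto $Z(\lambda)$. The \emph{boundary-path groupoid}
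\[
\G_\Lambda=\bigcup_{s(\mu)=s(\nu)}Z(\mu,\nu),\qquad
Z(\mu,\nu)=\{(\mu x,d(\mu)-d(\nu),\nu x):x\in Z(s(\mu))\},
\]
is a second-countable ample Hausdorff groupoid with unit space $\partial\Lambda$, in which the $Z(\mu,\nu)$ are compact open bisections. It is amenable \cite{RW}. There is an isomorphism $C^*(\Lambda)\cong C^*_r(\G_\Lambda)$ taking $s_\lambda$ to the indicator function of $Z(\lambda,s(\lambda))$ and $D_\Lambda$ onto $C_0(\partial\Lambda)$ \cite[Theorem~6.13]{FMY}.

If $\Gamma$ is row-finite without sources, then $\partial\Gamma$ is the space $\Gamma^\infty$ of paths of degree $(\infty,\dots,\infty)$, and the sets $Z(\gamma)$ form a base. Let $S^n$ be the shift on $\Gamma^\infty$ which removes the initial segment of degree $n$. Then $\G_\Gamma$ is the union of the open sets
\begin{equation}\label{eq:open}
\{(\xi,n-n',\eta):S^n\xi=S^{n'}\eta\},
\end{equation}
and each of these carries the topology inherited from $\Gamma^\infty\times\Gamma^\infty$ \cite{KP}.

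A set $U$ of units of a groupoid $\G$ is \emph{full} if it meets every orbit. The subgroupoid of elements with range and source in $U$ is denoted $\G|_U$.

\begin{definition}\label{def:desing}
A \emph{desingularization} of a finitely aligned $k$-graph $\Lambda$ is a row-finite higher-rank graph $\Gamma$ without sources for which there is an isomorphism $C^*(\Lambda)\otimes\K\to C^*(\Gamma)\otimes\K$ carrying $D_\Lambda\otimes c_0$ onto $D_\Gamma\otimes c_0$.
\end{definition}

The isotropy groups of boundary-path groupoids are torsion-free and abelian, so the following is a special case of a theorem of Carlsen, Ruiz, Sims and Tomforde.

\begin{theorem}[{\cite[Corollary 3.6]{CRST}}]\label{thm:crst}
A row-finite higher-rank graph $\Gamma$ without sources is a desingularization of $\Lambda$ if and only if there are full open sets $U_1\subseteq\partial\Lambda$ and $U_2\subseteq\Gamma^\infty$ with $\G_\Lambda|_{U_1}\cong\G_\Gamma|_{U_2}$.
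\end{theorem}

By the same corollary, a diagonal-preserving isomorphism onto a full corner cut out by a diagonal projection is enough. Thus the graphs constructed in \cite{DT}, and in \cite{W1} for row-finite $\Lambda$, are desingularizations in this sense.

\section{Removing Singularities}

Consider the following condition on a $k$-graph $\Lambda$.
\begin{equation}\tag{F}
\text{There is $N\in\N^k$ such that $v\Lambda^nw$ is finite for all $v,w\in\Lambda^0$ and $n\geq N$.}
\end{equation}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a finitely aligned $k$-graph. Put $l=k$ if $\Lambda$ satisfies \textup{(F)}, and $l=k+1$ otherwise. There are a row-finite $l$-graph $\Gamma$ without sources and an injection $v\mapsto\hat v$ of $\Lambda^0$ into $\Gamma^0$ with the following properties.
\begin{enumerate}
\item[(i)] The set $U=\bigcup_{v\in\Lambda^0}Z(\hat v)$ is full, and there is an isomorphism $\G_\Lambda\to\G_\Gamma|_U$ which carries each $Z(v)$ onto $Z(\hat v)$.
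\item[(ii)] Let $t_\gamma$ denote the generators of $C^*(\Gamma)$, and let $p$ be the multiplier projection $\sum_{v\in\Lambda^0}t_{\hat v}$. Then $pC^*(\Gamma)p$ is a full corner, and there is an isomorphism $C^*(\Lambda)\to pC^*(\Gamma)p$ which carries $s_v$ to $t_{\hat v}$ and $D_\Lambda$ onto $pD_\Gamma$.
\end{enumerate}
In particular, $\Gamma$ is a desingularization of $\Lambda$.
\end{theorem}

Until the final proof, $\Lambda$ is a finitely aligned $k$-graph which satisfies (F). We shall form a quotient of $\partial\Lambda\times\Z^k$ and identify it with the infinite-path space of a $k$-graph.

\begin{notation}
Let $\Sigma=\Lambda\times\Z^k$ be the finitely aligned $k$-graph with $d(\lambda,m)=d(\lambda)$ and
\begin{gather*}
r(\lambda,m)=(r(\lambda),m),\qquad s(\lambda,m)=(s(\lambda),m-d(\lambda)),\\
(\lambda,m)(\mu,m-d(\lambda))=(\lambda\mu,m).
\end{gather*}
Let $X=\partial\Lambda\times\Z^k$. The same formulas for degree, range and composition let us regard the points of $X$ as paths in $\Sigma$. For $(\lambda,m)\in\Sigma$ we put $Z((\lambda,m))=Z(\lambda)\times\{m\}\subseteq X$.

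For $\rho$ in $\Sigma$ or $X$, let $h^+(\rho)$ be the second coordinate of $\rho$, and let $h^-(\rho)=h^+(\rho)-d(\rho)\in(\Z\cup\{-\infty\})^k$. For a vertex $w$ we write $h(w)$ for their common value, the \emph{height} of $w$. A common extension $\rho$ of $\mu,\nu\in\Sigma$ lies in $\MCE(\mu,\nu)$ exactly when $h^-(\rho)=h^-(\mu)\wedge h^-(\nu)$.

Let $\pi$ be the $k\times k$ matrix with entries $\min(i,j)$. It has determinant $1$, and all its entries are at least $1$. For $n\in\Z^k$, let $\tau_n$ be the automorphism of $\Sigma$, and the homeomorphism of $X$, which adds $\pi n$ to the second coordinate.
\end{notation}

List $\Lambda\setminus\Lambda^0$ as $\lambda_1,\lambda_2,\dots$, and put
\[
\A=\{\tau_n(\lambda_j,d(\lambda_j)+j\one):j\geq1,\ n\in\N^k\}.
\]
We use only the following properties of $\A$.
\begin{enumerate}
\item[(A1)] $\tau_n\A\subseteq\A$ for $n\in\N^k$.
\item[(A2)] If $\lambda\in\Sigma\setminus\Sigma^0$, then $\tau_n\lambda\in\A$ for all large $n$.
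\item[(A3)] Every $\lambda\in\A$ has $h^-(\lambda)\geq\one$, and for each $m\in\Z^k$ all but finitely many $\lambda\in\A$ have $h^-(\lambda)\geq m$.
\end{enumerate}
Here (A2) holds because $\pi$ is invertible over $\Z$, and (A3) holds because $j\one+\pi n\geq(j+n_1+\dots+n_k)\one$ for $n\in\N^k$.

\begin{definition}
A \emph{chain} of length $n$ is a sequence $\rho_0,\dots,\rho_n$, either in $\Sigma$ or in $X$, such that for each $i\geq1$ there is $\lambda\in\A$ with $\rho_i=\lambda\rho_{i-1}$ or $\rho_{i-1}=\lambda\rho_i$. We then write $\rho_0\sim\rho_n$. The \emph{floor} of the chain is $\bigwedge_ih^+(\rho_i)$. An element $\mu\in\Sigma$ is \emph{reduced} if $\bigwedge_{\rho\sim\mu}d(\rho)=0$, and $E$ denotes the set of reduced elements.
\end{definition}

The relation $\sim$ is an equivalence relation on $\Sigma$ and on $X$. Equivalent elements of $\Sigma$ have the same source, and $\mu\sim\nu$ implies $\mu z\sim\nu z$ for every $z$ in $\Sigma$ or $X$ with range $s(\mu)$. Any finite set of equivalent elements can be strung into a single chain. Hence $\mu$ is reduced if and only if it is the first term of a chain with floor $h^-(\mu)$.

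\begin{lemma}\label{lem:tail}
Let $\rho_0,\dots,\rho_n$ be a chain with floor $m$. Then $\rho_i=\rho_i'z$, where $z$ does not depend on $i$, and $\rho_0',\dots,\rho_n'$ is a chain of reduced elements of $\Sigma$ with $h^-(\rho_i')=m$ which uses the same elements of $\A$.
\end{lemma}

\begin{proof}
The function $h^-$ is constant along the chain, so $h^-(\rho_i)\leq m\leq h^+(\rho_i)$ for all $i$. Thus $\rho_i$ factors uniquely as $\rho_i'z_i$ with $h^-(\rho_i')=m$. If $\rho_j=\lambda\rho_i$, uniqueness gives $\rho'_j=\lambda\rho'_i$ and $z_j=z_i$. The chain $\rho_0',\dots,\rho_n'$ has floor $m$, so its terms are reduced.
\end{proof}

\begin{lemma}\label{lem:E}
\hfill
\begin{enumerate}
\item[(i)] $E$ is a union of equivalence classes and contains $\Sigma^0\cup\A$.
\item[(ii)] If $\mu,\nu\in E$, then $\MCE(\mu,\nu)\subseteq E$.
\item[(iii)] For $n\in\N^k$, the map $\tau_n$ takes chains to chains, and $\tau_nE\subseteq E$.
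\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition and the fact that $\lambda\sim s(\lambda)$ for $\lambda\in\A$. Part (iii) follows from (A1). For (ii), let $\mu\alpha=\nu\beta\in\MCE(\mu,\nu)$, so that $d(\alpha)\wedge d(\beta)=0$. Since $\rho\sim\mu$ implies $\rho\alpha\sim\mu\alpha$, and $\mu$ is reduced, the infimum of the degrees in the class of $\mu\alpha$ is at most $d(\alpha)$. It is at most $d(\beta)$ for the same reason, so it is $0$.
\end{proof}

The next proposition is the reason that the graph we construct is row-finite.

\begin{proposition}\label{prop:finite}
For each $w\in\Sigma^0$ the set $wE$ is finite.
\end{proposition}

\begin{proof}
For $\B\subseteq\A$, define $\sim_\B$ and $E_\B$ using only chains whose steps use elements of $\B$. We first show how to build a reduced element from shorter ones.

\medskip
\textsc{Claim 1:} Let $\mu\in wE_\B$ and $\mu\neq w$. There are $\mu'\in wE_\B$, $\nu'\sim_\B\mu'$, $\lambda\in\B$ and $\alpha\in\Sigma$ such that
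\[
\mu=\mu'\alpha,\qquad \nu'\alpha\in\MCE(\nu',\lambda),\qquad
h^-(\mu)<h^-(\mu'),\qquad h^-(\lambda)\not\geq h(w).
\]

\emph{Proof of Claim 1:} Choose a shortest $\B$-chain $\mu=\rho_0,\dots,\rho_n$ with floor $m=h^-(\mu)$. Then $n\geq1$, and the floor $m'$ of $\rho_0,\dots,\rho_{n-1}$ satisfies $m<m'\leq h(w)$. So $h^+(\rho_n)\not\geq m'$, while $h^+(\rho_{n-1})\geq m'$. The last step must therefore be $\rho_{n-1}=\lambda\rho_n$ with $\lambda\in\B$. As $h^-(\lambda)=h^+(\rho_n)$, we have $h^-(\lambda)\not\geq h(w)$ and $m=m'\wedge h^-(\lambda)$. Lemma~\ref{lem:tail} applied to $\rho_0,\dots,\rho_{n-1}$ gives $\mu=\mu'\alpha$ and $\rho_{n-1}=\nu'\alpha$, where $\mu'\sim_\B\nu'$ lie in $E_\B$ and $h^-(\mu')=h^-(\nu')=m'$. Now $\rho_{n-1}$ extends both $\nu'$ and $\lambda$, and $h^-(\rho_{n-1})=m=h^-(\nu')\wedge h^-(\lambda)$. So it lies in $\MCE(\nu',\lambda)$.

\medskip
\textsc{Claim 2:} If $\B$ is finite, then every $\sim_\B$-class in $\Sigma$ is finite.

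\emph{Proof of Claim 2:} Put $V=r(\B)\cup s(\B)$. Each term of a $\B$-chain of positive length has range in $V$. So for $\mu\in VE_\B$, the vector $h^-(\mu)$ is the infimum of the heights of some vertices in $V$, and it takes only finitely many values. We show by downward induction on $m$ that only finitely many $\mu\in VE_\B$ have $h^-(\mu)=m$. If such a $\mu$ is not a vertex, decompose it as in Claim 1. Both $\mu'$ and $\nu'$ lie in $VE_\B$ and have $h^->m$, so there are finitely many choices for them. There are finitely many choices for $\lambda$, and then, by finite alignment, for $\alpha$. Hence $VE_\B$ is finite.

If $\kappa\sim_\B\kappa'$ and $\kappa\neq\kappa'$, Lemma~\ref{lem:tail} gives $\kappa=\mu z$ and $\kappa'=\nu z$ with $\mu,\nu\in VE_\B$. So $\kappa'$ is determined by $\kappa$, $\mu$ and $\nu$, and the claim follows.

\medskip
\textsc{Claim 3:} For $\kappa\in\Sigma$ and $v\in\Sigma^0$, only finitely many $\kappa'\in v\Sigma$ satisfy $\kappa'\sim\kappa$.

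\emph{Proof of Claim 3:} Let $u=s(\kappa)$, and let $N$ be as in (F). By (A3) the set
\[
\B=\{\lambda\in\A:h^-(\lambda)\not\geq h(u)+N\}
\]
is finite. Take a chain from $\kappa$ to $\kappa'$. If every step uses an element of $\B$, then $\kappa'\sim_\B\kappa$. Otherwise let $\rho$ be the term that follows the last step using an element outside $\B$. Then
\[
\kappa'\sim_\B\rho,\qquad s(\rho)=u,\qquad d(\rho)\geq N,\qquad r(\rho)\in\{v\}\cup r(\B)\cup s(\B).
\]
In $\Sigma$ the range and source of an element determine its degree, so (F) leaves finitely many possibilities for $\rho$. In both cases Claim 2 applies.

\medskip
Now fix $w$. A chain of positive length has floor at least $\one$ by (A3), so $\one\leq h^-(\mu)\leq h(w)$ for all $\mu\in wE\setminus\{w\}$. We argue by downward induction on $h^-(\mu)$, using Claim 1 with $\B=\A$. For a given value of $h^-(\mu)$ there are finitely many choices for $\mu'$ by the inductive hypothesis, and for $\lambda$ by (A3). Since $\nu'\sim\mu'$ and $r(\nu')=r(\lambda)$, Claim 3 leaves finitely many choices for $\nu'$. Finite alignment leaves finitely many for $\alpha$.
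\end{proof}

By Proposition~\ref{prop:finite} and Lemma~\ref{lem:E}, each $z\in X$ has a longest reduced initial segment, which extends all the others. For $\mu\in E$, the set of $z$ for which this segment is $\mu$ is the compact open set
\[
A_\mu=Z(\mu)\setminus\bigcup\{Z(\mu\alpha):\mu\alpha\in E,\ d(\alpha)\neq0\}.
\]

\begin{definition}
A \emph{tile} is a nonempty set of the form $A_\mu$. For $n\in\N^k$, an \emph{$n$-tile} is a set $\tau_{-n}A$ where $A$ is a tile. Let $Y=X/{\sim}$ with the quotient topology, let $q:X\to Y$ be the quotient map, and put
\[
\Pp_n=\{q(B):B\text{ is an $n$-tile}\}.
\]
By Lemma~\ref{lem:E}(iii), the formula $T^nq(z)=q(\tau_nz)$ defines an action $T$ of $\N^k$ on $Y$ by continuous maps.
\end{definition}

The $n$-tiles partition $X$. Two points lie in the same $n$-tile exactly when they have the same initial segments in $\tau_{-n}E$. Since $\tau_{-n}E\subseteq\tau_{-n-m}E$ for $m\in\N^k$, each $n$-tile is a union of $(n+m)$-tiles, and the union is finite by compactness.

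\begin{lemma}\label{lem:partitions}
Let $m,n\in\N^k$.
\begin{enumerate}
\item[(i)] The space $Y$ is locally compact and Hausdorff, and $q$ maps each tile homeomorphically onto an open subset of $Y$.
\item[(ii)] $\Pp_n$ is a partition of $Y$ into compact open sets, and each of its members is a finite union of members of $\Pp_{n+m}$.
\item[(iii)] $T^n$ maps each member of $\Pp_{n+m}$ homeomorphically onto a member of $\Pp_m$.
\item[(iv)] Any two distinct points of $Y$ are separated by one of the partitions $\Pp_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For equivalent $\mu,\nu\in E$, let $\theta_{\nu,\mu}:Z(\mu)\to Z(\nu)$ be the homeomorphism $\mu z\mapsto\nu z$. Then $q\circ\theta_{\nu,\mu}=q$ on $Z(\mu)$. By Lemma~\ref{lem:tail}, whenever $z\sim z'$ we have $z'=\theta_{\nu,\mu}(z)$ for some such $\mu$ and $\nu$. In particular $q$ is open. The set $Z(\mu)$ is the union of the sets $A_{\mu\alpha}$ with $\mu\alpha\in E$. Since $\mu\alpha\sim\nu\alpha$, we have $\mu\alpha\in E$ if and only if $\nu\alpha\in E$, and therefore
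\begin{equation}\label{eq:tiles}
\theta_{\nu,\mu}(A_{\mu\alpha})=A_{\nu\alpha}.
\end{equation}
Applying this to $\tau_n\mu\sim\tau_n\nu$, we see that $Z(\mu)$ is a union of $n$-tiles and that $\theta_{\nu,\mu}$ maps each of them onto an $n$-tile. Consequently the images under $q$ of two $n$-tiles are equal or disjoint. This proves (ii).

If $z$ and $\theta_{\nu,\mu}(z)$ lie in the same tile $A_{\mu\alpha}$, then \eqref{eq:tiles} gives $\mu\alpha=\nu\alpha$, so $\mu=\nu$. Thus $q$ is injective on each tile. As $q$ is continuous and open, and $Y$ is the disjoint union of the open sets in $\Pp_0$, (i) follows.

If $B$ is an $(n+m)$-tile, then $\tau_nB$ is an $m$-tile. Each of these lies in a tile, so $q$ restricts to a homeomorphism on both. Since $T^n\circ q=q\circ\tau_n$, we get (iii).

For (iv), two distinct points not separated by $\Pp_0$ have the form $q(z)$ and $q(z')$, with $z$ and $z'$ in the same tile $A$. Some $\mu\in\Sigma$ is an initial segment of exactly one of $z$ and $z'$. By (A2), $\tau_n\mu\in E$ for large $n$. Then $z$ and $z'$ lie in different $n$-tiles inside $A$, and these have disjoint images by (i).
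\end{proof}

\begin{definition}\label{def:Gamma}
Let $\Gamma=\{(C,n):n\in\N^k,\ C\in\Pp_n\}$, with $d(C,n)=n$. The source of $(C,n)$ is $(T^nC,0)$, and its range is $(C_0,0)$, where $C_0$ is the member of $\Pp_0$ containing $C$. When $s(C,n)=r(D,m)$, that is, when $D\subseteq T^nC$, put
\[
(C,n)(D,m)=\bigl(C\cap(T^n)^{-1}(D),\,n+m\bigr).
\]
\end{definition}

\begin{proposition}\label{prop:Gamma}
$\Gamma$ is a row-finite $k$-graph without sources. There is a homeomorphism $\Phi:Y\to\Gamma^\infty$ such that $\Phi\circ T^n=S^n\circ\Phi$ and $\Phi(C)=Z((C,n))$ for all $(C,n)\in\Gamma$.
\end{proposition}

\begin{proof}
Let $C\in\Pp_n$. By Lemma~\ref{lem:partitions}, $T^n$ is injective on $C$, and it maps the members of $\Pp_{n+m}$ which partition $C$ onto members of $\Pp_m$ which partition $T^nC$. So if $D\in\Pp_m$ and $D\subseteq T^nC$, then $C\cap(T^n)^{-1}(D)$ belongs to $\Pp_{n+m}$, and $T^n$ maps it onto $D$. Hence the product lies in $\Gamma$ and has the correct range and source. The elements $(C,0)$ are identities. Both bracketings of $(C,n)(D,m)(F,j)$ have first coordinate $C\cap(T^n)^{-1}(D)\cap(T^{n+m})^{-1}(F)$. So $\Gamma$ is a countable category and $d$ is a functor.

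For $F\in\Pp_{n+m}$, the equation $(F,n+m)=(C,n)(D,m)$ holds if and only if $C$ is the member of $\Pp_n$ containing $F$ and $D=T^nF$. This is the factorization property. The elements of degree $n$ with range $(C_0,0)$ correspond to the members of $\Pp_n$ inside $C_0$, and these form a finite nonempty set.

For $y\in Y$ let $C_n(y)$ be the member of $\Pp_n$ containing $y$, and define $\Phi(y)$ by $\Phi(y)(0,n)=(C_n(y),n)$. A point of $\Gamma^\infty$ is the same thing as a decreasing family of sets $C_n\in\Pp_n$. By compactness and Lemma~\ref{lem:partitions}(iv), the intersection of such a family is a single point. So $\Phi$ is a bijection and $\Phi(C)=Z((C,n))$. Thus $\Phi$ is continuous, and it is a homeomorphism because it maps each compact open set in $\Pp_0$ onto an open set. Finally, $T^nC_{n+m}(y)=C_m(T^ny)$, which says that $S^n\Phi(y)=\Phi(T^ny)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
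If $\Lambda$ does not satisfy (F), regard it as a $(k+1)$-graph with degree functor $\lambda\mapsto(d(\lambda),0)$. This does not alter minimal common extensions, exhaustive sets or boundary paths, so it does not alter $C^*(\Lambda)$ or $\G_\Lambda$. The $(k+1)$-graph satisfies (F) with $N=(0,\dots,0,1)$, as it has no elements of degree $n\geq N$. We may therefore assume that (F) holds. Take $\Gamma$ from Definition~\ref{def:Gamma}, and use $\Phi$ to identify $Y$ with $\Gamma^\infty$.

By (A3), no chain of positive length has a term with $h^+=0$. So each $Z(v)\times\{0\}$ is a tile, and each of its points is equivalent only to itself. Put $\hat v=(q(Z(v)\times\{0\}),0)$. Then $v\mapsto\hat v$ is injective, and $\iota(x)=q(x,0)$ is a homeomorphism of $\partial\Lambda$ onto $U$ carrying $Z(v)$ onto $Z(\hat v)$. Note that $T^n\iota(x)=q(x,\pi n)$. Given any $(x,m)\in X$, choose $n,n'\in\N^k$ with $m+\pi n=\pi n'$. Then $T^nq(x,m)=T^{n'}\iota(x)$, so $U$ is full.

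Define
\[
\phi(x,g,x')=(\iota(x),\pi^{-1}g,\iota(x'))\qquad\text{for }(x,g,x')\in\G_\Lambda.
\]
Let $\mu,\nu\in\Lambda$ have the same source. Choose $n,n'\in\N^k$ with $\pi(n-n')=d(\mu)-d(\nu)$. Then $(\mu,\pi n)$ and $(\nu,\pi n')$ have the same source in $\Sigma$. After adding a large vector to both $n$ and $n'$, (A2) shows that both are equivalent to this source. Hence
\[
T^n\iota(\mu x)=T^{n'}\iota(\nu x)\qquad\text{for all }x\in Z(s(\mu)).
\]
So $\phi$ maps $Z(\mu,\nu)$ continuously into the set \eqref{eq:open}. It follows that $\phi$ is a continuous injective homomorphism of $\G_\Lambda$ into $\G_\Gamma|_U$.

Conversely, suppose that $T^n\iota(x)=T^{n'}\iota(x')$. Then $(x,\pi n)\sim(x',\pi n')$. By Lemma~\ref{lem:tail}, $x=\mu z$ and $x'=\nu z$ for some $\mu,\nu\in\Lambda$ with $\pi n-d(\mu)=\pi n'-d(\nu)$. Thus $(x,\pi(n-n'),x')\in\G_\Lambda$, and $\phi$ is surjective. A continuous homomorphism of \'etale groupoids which is a homeomorphism on unit spaces is open. So $\phi$ is an isomorphism, which proves (i).

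The set $U$ is clopen, and $p$ is its indicator function, so $C_r^*(\G_\Gamma|_U)=pC_r^*(\G_\Gamma)p$. This corner is full because $U$ is full, and $\phi$ induces the isomorphism in (ii). The last assertion follows from (i) and Theorem~\ref{thm:crst}.
\end{proof}

\begin{remark}
In contrast with \cite{F,W1}, we do not embed $\Lambda$ in $\Gamma$; a graph which is not row-finite cannot be a subgraph of one that is. Each $s_\lambda$ is instead carried to a finite sum of elements $t_\mu t_\nu^*$, because $\phi(Z(\lambda,s(\lambda)))$ is a compact open bisection.
\end{remark}

\begin{remark}
For any commutative unital ring $R$, the Kumjian--Pask algebra of a finitely aligned $k$-graph is the Steinberg algebra of its boundary-path groupoid \cite{CP}, and equivalent groupoids have Morita equivalent Steinberg algebras \cite{CS}. So Theorem~\ref{thm:main}(i) also shows that $\operatorname{KP}_R(\Lambda)$ and $\operatorname{KP}_R(\Gamma)$ are Morita equivalent.
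\end{remark}

\section{Examples}

We begin with some graphs for which the rank is preserved, and then turn to the graphs for which it cannot be.

\begin{example}
Let $\Lambda$ be the $1$-graph with vertices $v,w_1,w_2,\dots$ and one edge $g_j$ from $w_j$ to $v$ for each $j$. It satisfies (F), and $\partial\Lambda=\Lambda$. Listing the edges in their given order, we get $\A=\{(g_j,m):m>j\}$. The vertices of $\Gamma$ are the images $w_{j,m}$ and $v_m$ of the tiles
\[
\{(w_j,m)\}\qquad\text{and}\qquad\bigl(\{v\}\cup\{g_j:j\geq m\}\bigr)\times\{m\}\qquad(m\in\Z).
\]
There is an edge from $w_{j,m+1}$ to $w_{j,m}$, an edge from $v_{m+1}$ to $v_m$, and for each $j\geq1$ an edge from $w_{j,j}$ to $v_j$. So every singular vertex has acquired a head, and the edges $g_j$ have been spread along the head at $v$, much as in \cite{DT}.
\end{example}

\begin{example}
Condition (F) holds if every vertex emits only finitely many edges. It also holds if $C^*(\Lambda)$ has a trace with $0<\operatorname{tr}(s_v)<\infty$ for all $v$, since then $|v\Lambda^nw|\operatorname{tr}(s_w)\leq\operatorname{tr}(s_v)$. The $2$-graphs $\Lambda_1,\Lambda_2,\Lambda_3$ by which Farthing illustrates the problem of infinite receivers in the last section of \cite{F} satisfy (F) with $N=(2,2)$, so they have desingularizations of rank $2$. Her fourth graph is not finitely aligned.
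\end{example}

\begin{example}\label{ex:Delta}
Let $\Delta$ have one vertex $v$, \emph{blue} edges $a$ and $e_i$ ($i\in\Z$) of degree $(1,0)$, and \emph{red} edges $b$ and $f_i$ ($i\in\Z$) of degree $(0,1)$, with factorization rules
\begin{equation}\label{eq:rules}
ab=ba,\qquad e_ib=be_{i+1},\qquad af_{i+1}=f_ia,\qquad e_if_j=f_{j-i}e_j.
\end{equation}
These rules give a bijection from blue-red words of length two to red-blue words of length two, so they define a $2$-graph \cite[Section~6]{KP}. By inspection, each blue edge and each red edge have exactly one minimal common extension. Filling in a rectangle one square at a time, we see that the same holds for a blue path and a red path. After cancelling a common initial segment, it follows that $|\MCE(\mu,\nu)|\leq1$ for all $\mu,\nu$. So $\Delta$ is finitely aligned.

Let $F\subseteq\Delta\setminus\{v\}$ be finite, and choose $e_i$ and $f_j$ which are not initial segments of members of $F$. Their minimal common extension has no common extension with any member of $F$. So every finite exhaustive set contains $v$, and every path of $\Delta$, finite or not, is a boundary path.

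For $k\geq2$ let $\Delta_k$ be the product $k$-graph $\Delta\times\N^{k-2}$, which is again finitely aligned. A finite subset of $\Delta_k$ is exhaustive exactly when it meets $\{v\}\times\N^{k-2}$. So the boundary paths of $\Delta_k$ are the paths whose degree is infinite in the last $k-2$ coordinates. Hence $\partial\Delta_k=\partial\Delta$, a compact space, and $\G_{\Delta_k}=\G_\Delta\times\Z^{k-2}$.
\end{example}

\begin{theorem}\label{thm:sharp}
For $k\geq2$, the finitely aligned $k$-graph $\Delta_k$ has no desingularization of rank at most $k$.
\end{theorem}

The idea is that in a desingularization each $e_n$ is implemented after some delay. The rules \eqref{eq:rules} allow us to shorten the delay repeatedly by passing back and forth between blue and red edges, until infinitely many edges have the same delay.

Suppose, for a contradiction, that $\Gamma$ is a desingularization of rank $l\leq k$, and write $\G=\G_{\Delta_k}$. Let $y\in\partial\Delta$ be the path with initial segments $a^ib^j$ ($i,j\geq0$), so that $ay=by=y$. The compact open sets $Z(a^nb^n)$ decrease to $\{y\}$, so they form a neighbourhood base at $y$.

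Take $U_1$ and $U_2$ as in Theorem~\ref{thm:crst}. Since $U_1$ is full, it contains $\mu y$ for some $\mu\in\Delta$, and hence contains $Z(\lambda)$ for some $\lambda=\mu a^nb^n$. The map $x\mapsto\lambda x$ induces an isomorphism $\G\cong\G|_{Z(\lambda)}$. We may therefore identify $\G$ with $\G_\Gamma|_V$, and $\partial\Delta$ with $V$, for a compact open set $V\subseteq\Gamma^\infty$. Let $c:\G\to\Z^l$ be the restriction of the continuous cocycle $(\xi,n,\eta)\mapsto n$ of $\G_\Gamma$.

Let $M$ be the monoid $\Delta\times\Z^{k-2}$, whose elements we write as $\lambda z$. For $g=\lambda z\in M$ and $x\in\partial\Delta$ put
\[
gx=\lambda x,\qquad [g,x]=(gx,(d(\lambda),z),x)\in\G,\qquad c_g(x)=c([g,x]).
\]
Each $c_g$ is locally constant, hence bounded, and
\begin{equation}\label{eq:cocycle}
c_{gg'}(x)=c_g(g'x)+c_{g'}(x).
\end{equation}
We give $\Z^l$ the supremum norm.

\begin{lemma}\label{lem:bounded}
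There is $C\in\N$ such that for all $x\in\partial\Delta$, $n\geq0$ and $z\in\Z^{k-2}$, each of
\[
c_{a^n}(x)-c_{a^n}(y),\qquad c_{b^nz}(x)-c_{b^nz}(y),\qquad c_{e_n}(x),\qquad c_{f_n}(x)
\]
has norm at most $C$.
\end{lemma}

\begin{proof}
Since $z$ is central and acts trivially, \eqref{eq:cocycle} gives $c_z(\lambda x)=c_z(x)$ for all $\lambda\in\Delta$. As $a^nb^nx\to y$, the function $c_z$ is constant. So we may ignore $z$.

Let $w=bbb\cdots$ be the path of degree $(0,\infty)$, and let $K=\{y\}\cup\{a^jw:j\geq0\}$. From $ba^j=a^jb$ and $bw=w$ we get $c_b(a^jw)=c_b(w)$. Since $a^jw\to y$, we have $c_b=c_b(y)$ on $K$. A path outside $K$ lies in one of the open sets
\[
\partial\Delta\setminus Z(b^j)\qquad\text{or}\qquad Z(a^je_i)\qquad(j\geq0,\ i\in\Z).
\]
So finitely many of these cover the compact set on which $c_b\neq c_b(y)$. For any $x$, the sequence $(b^tx)_{t\geq0}$ visits $\partial\Delta\setminus Z(b^j)$ at most $j$ times. It visits $Z(a^je_i)$ at most once, because $b^tZ(a^je_i)\subseteq Z(a^je_{i-t})$. Therefore
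\[
c_{b^n}(x)-c_{b^n}(y)=\sum_{t=0}^{n-1}\bigl(c_b(b^tx)-c_b(y)\bigr)
\]
is bounded independently of $n$ and $x$. The relation $b^ne_n=e_0b^n$ now shows that
\[
c_{e_n}(x)=c_{e_0}(b^nx)+c_{b^n}(x)-c_{b^n}(e_nx)
\]
is bounded independently of $n\geq0$ and $x$. Exchanging the two colours gives the bounds for $a^n$ and $f_n$.
\end{proof}

\begin{lemma}\label{lem:positive}
There are $i,j\geq0$ and $z\in\Z^{k-2}$ such that $c_{a^ib^jz}(y)\geq\one$.
\end{lemma}

\begin{proof}
The isotropy group of $\G$ at $y$ is $\Z^k$, and $c$ is injective on it. So $l=k$ and the image has finite index. Hence some isotropy element $\omega=(y,(i,j,z),y)$ has $c(\omega)=t\one$ with $t\geq1$. We must show that $i,j\geq0$.

Viewed in $\Gamma^\infty$, the point $y$ has the form $\mu\gamma\gamma\cdots$ with $d(\gamma)=t\one$, and $\omega$ lies in the bisection $Z(\mu\gamma,\mu)$. This bisection acts by $\mu\xi\mapsto\mu\gamma\xi$. It maps each of the sets $Z(\mu\gamma^n)$ into itself, and they form a neighbourhood base at $y$.

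Viewed in $\G$, the element $\omega$ lies in an open bisection which acts by
\[
\theta(a^ub^ux)=a^{u+i}b^{u+j}x,\qquad\text{where }u=|i|+|j|.
\]
Two open bisections containing $\omega$ act in the same way near $y$. So $y$ has a neighbourhood $W\subseteq Z(a^ub^u)$ in $\partial\Delta$ with $\theta(W)\subseteq W$.

Put $L(x)=\sup\{n:x\in Z(a^n)\}$. Then $L(ax)=L(x)+1$. Also $L(bx)=L(x)$, because $Z(b)\cap Z(a^n)=Z(ba^n)$. So $L(\theta x)=L(x)+i$. For large $n$ the point $x=a^nb^ne_0y$ lies in $W$ and has $L(x)=n$. Then $0\leq L(\theta^mx)=n+mi$ for all $m\geq0$, so $i\geq0$. Exchanging colours gives $j\geq0$.
\end{proof}

For $g\in M$, let $D(g)$ be the set of $m\in\N^l$ such that
\[
m+c_g(x)\geq0\quad\text{and}\quad S^{m+c_g(x)}(gx)=S^mx\qquad\text{for all }x\in V,
\]
where $S$ is the shift on $\Gamma^\infty$. If $m\in D(g)$ and $m'\geq m$, then $m'\in D(g)$. The compact set $\{[g,x]:x\in V\}$ is covered by finitely many of the open sets \eqref{eq:open}, so $D(g)$ contains all large $m$.

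\begin{lemma}\label{lem:rule}
Suppose that $\mu\lambda=\nu\kappa$ in $M$ and that $m\in D(\kappa)$. If $m+c_\kappa(x)\in D(\nu)$ and $m+c_\lambda(x)\in D(\mu)$ for all $x\in V$, then $m\in D(\lambda)$.
\end{lemma}

\begin{proof}
Using the three hypotheses in turn, together with \eqref{eq:cocycle},
\[
S^mx=S^{m+c_\kappa(x)}(\kappa x)=S^{m+c_{\nu\kappa}(x)}(\nu\kappa x)
=S^{m+c_{\mu\lambda}(x)}(\mu\lambda x)=S^{m+c_\lambda(x)}(\lambda x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $C$ from Lemma~\ref{lem:bounded}. Raising the element in Lemma~\ref{lem:positive} to a power, we find $A=a^i$ and $B=b^jz$ with $i,j\geq0$ and
\begin{equation}\label{eq:gain}
c_A(y)+c_B(y)\geq(4C+1)\one.
\end{equation}
By \eqref{eq:rules}, for all $n$ we have
\[
Be_{n+j}=e_nB,\qquad e_nf_n=f_0e_n,\qquad Af_{n+i}=f_nA,\qquad f_ne_n=e_0f_n.
\]
Choose $t_1$ so that $(t_1-C)\one$ lies in $D(A)\cap D(B)\cap D(e_0)\cap D(f_0)$. Apply Lemmas~\ref{lem:bounded} and~\ref{lem:rule} to these four relations. For all $m\geq t_1\one$ and all $n\geq0$ we obtain
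\begin{align*}
m+c_B(y)-C\one\in D(e_n)&\implies m\in D(e_{n+j}),\\
m-C\one\in D(e_n)&\implies m\in D(f_n),\\
m+c_A(y)-C\one\in D(f_n)&\implies m\in D(f_{n+i}),\\
m-C\one\in D(f_n)&\implies m\in D(e_n).
\end{align*}
Put $t_0=t_1+3C+\|c_A(y)\|$. Suppose that $t\geq t_0$ and $(t+1)\one\in D(e_n)$. Starting from \eqref{eq:gain}, the four implications give in succession
\begin{gather*}
(t-3C)\one+c_A(y)\in D(e_{n+j}),\qquad (t-2C)\one+c_A(y)\in D(f_{n+j}),\\
(t-C)\one\in D(f_{n+i+j}),\qquad t\one\in D(e_{n+i+j}).
\end{gather*}
So the sets $I_t=\{n\geq0:t\one\in D(e_n)\}$ satisfy $I_{t+1}+i+j\subseteq I_t$ for $t\geq t_0$. Hence $|I_t|\leq|I_{t_0}|$ for all $t\geq t_0$. But the sets $I_t$ increase with $t$, and their union is $\N$. So $I_{t_0}$ is infinite.

For $n\in I_{t_0}$ we have $S^m(e_ny)=S^{t_0\one}y$ for some $m\leq(t_0+C)\one$. That is, $e_ny=\gamma\,S^{t_0\one}y$ for some $\gamma\in\Gamma$ of degree at most $(t_0+C)\one$. The range of $\gamma$ is one of the finitely many ranges of points in the compact set $V$. Since $\Gamma$ is row-finite, there are only finitely many such $\gamma$. This is impossible, because the points $e_ny$ are distinct.
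\end{proof}

\section{Additional questions}

Theorem~\ref{thm:sharp} excludes any construction of rank $k$ that preserves the diagonal, as those of \cite{DT,W1} do. Its proof works with the groupoid and says nothing about other isomorphisms. We do not know whether, for $k\geq2$, the $C^*$-algebra of every finitely aligned $k$-graph is Morita equivalent, with no condition on diagonals, to that of a row-finite $k$-graph. By Theorem~\ref{thm:main}, a counterexample would have to fail (F), and it would still be Morita equivalent to the algebra of a row-finite $(k+1)$-graph.

It would also be interesting to know exactly which finitely aligned $k$-graphs have desingularizations of rank $k$. Condition (F) is not necessary, since every $1$-graph has one. We used (F) only in Claim 3 of Proposition~\ref{prop:finite}, so the construction succeeds in rank $k$ whenever some set $\A$ satisfying (A1)--(A3) also satisfies that claim. For the graphs $\Delta_k$ there is no such set.

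\end{document}
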